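\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\pP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wX}{\widetilde X}
\newcommand{\wY}{\widetilde Y}
\newcommand{\wE}{\widetilde E}
\newcommand{\wZ}{\widetilde Z}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{add}{Addendum}
 \newtheorem{cor}{Corollary}
 \newtheorem{lemma}{Lemma}
 \newtheorem{prop}{Proposition}
\theoremstyle{definition}
 \newtheorem{df}{Definition}
\theoremstyle{remark}
 \newtheorem*{exa}{Example}
 \newtheorem*{que}{Question}
 \newtheorem*{cau}{Caution}

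\newcommand{\step}[1]{\paragraph{{\sc Step #1:}}}

\title{DIVISORIAL CONTRACTIONS\\ ONTO NODAL CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Up to dimension $4$, a divisorial extremal contraction of a nonsingular
variety has a nonsingular centre as soon as its nontrivial fibres have
constant dimension. We show that this fails in every dimension $\ge7$.
In fact, every irreducible nodal curve is the centre of such a
contraction of a nonsingular projective $7$-fold. We also prove, in all
dimensions, that the centre is nonsingular wherever the exceptional
divisor is flat over it.
\end{abstract}

\bigskip
Suppose that an extremal contraction of a nonsingular variety collapses a
divisor $E$ onto a subvariety $Z$, and that all fibres of $E\to Z$ have
the same dimension. Is $Z$ nonsingular? This note gives a negative answer
and identifies the condition that restores a positive one.

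The answer is positive for $3$-folds \cite{M}, for fibres of dimension $1$
\cite{An}, and when the dimension of the fibres equals the length of the
ray \cite{AO} (cf.\ \cite{AW93}). In these cases the contraction is the
blowup of a nonsingular subvariety in a nonsingular variety. The closest
result is Takagi's classification of contractions of $4$-folds which send
a divisor to a curve \cite{Ta}. There the target can be singular, but the
curve is still nonsingular. Together these results settle the question up
to dimension $4$. Singular centres do appear once the dimension of the
fibres is allowed to jump \cite{AW98}. The question is the birational
counterpart of the problem whether an equidimensional Mori fibration of a
manifold has a nonsingular base; see \cite{AW97} for the general
background. We do not know a printed source for the birational question in
full generality, nor any earlier counterexample. Dimensions $5$ and $6$
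are not decided here.

The ground field is $\C$, and the terminology is that of \cite{KM}.
A {\em divisorial contraction\/} $f\colon X\to Y$ will always be the
contraction of a $K_X$-negative extremal ray of a nonsingular projective
variety $X$, with exceptional locus a divisor $E$. Then $E$ is prime and
$-E$ is $f$-ample. The {\em centre\/} is $Z=f(E)$ with its reduced
structure. We call $f$ {\em equidimensional\/} if every fibre of $E\to Z$
has dimension $\dim E-\dim Z$; this is automatic when $Z$ is a curve.
A {\em nodal curve\/} is a singular reduced projective curve whose
singularities are ordinary double points. We identify $\pP^5$ with the
space of nonzero symmetric $3\times3$ matrices up to a scalar, and
$W\subset\pP^5$ denotes the Veronese surface of matrices of rank $1$.
The blowup of $\pP^5$ along $W$ is the variety of {\em complete conics}.

\begin{theorem}\label{main}
Every irreducible nodal curve $Z$ is the centre of an equidimensional
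divisorial contraction $f\colon X\to Y$ of a nonsingular projective
$7$-fold.
\end{theorem}

\begin{add}\label{fibres}
The contraction can be chosen with the following properties.
\begin{description}
\item{\rm(1)} The fibre over a nonsingular point of $Z$ is $\pP^5$, and
$\sO_X(E)$ restricts to $\sO(-3)$ on it.
\item{\rm(2)} The fibre over a node has three components: the variety of
complete conics and two $\pP^3$-bundles over $\pP^2$. The divisor $E$ has
normal crossings.
\item{\rm(3)} $K_X=f^*K_Y+E$, and $Y$ is terminal and locally factorial.
\end{description}
\end{add}

\begin{cor}\label{alldim}
In every dimension $n\ge7$ there is an equidimensional divisorial
contraction whose centre is not normal.
\end{cor}

\begin{proof}
Multiply the contraction of Theorem~\ref{main} by $\pP^{n-7}$.
\end{proof}

\begin{que}
Are there such contractions in dimensions $5$ and $6$? In any dimension,
can the centre of an equidimensional divisorial contraction be normal and
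singular?
\end{que}

The positive statement needs no restriction on the dimension.

\begin{theorem}\label{flat}
Let $f\colon X\to Y$ be a divisorial contraction and $o\in Z$ a closed
point of its centre. If $E\to Z$ is flat at every point over $o$, then $Z$
is nonsingular at $o$.
\end{theorem}

Flatness alone only forces $Z$ to have hypersurface singularities, because
$E$ has them. These are excluded by the ampleness of $-E$.

\begin{cor}\label{crit}
The centre of an equidimensional divisorial contraction is nonsingular if
and only if $E\to Z$ is flat. If $E$ is normal, then $Z$ is normal.
\end{cor}

\begin{proof}
The divisor $E$ is Cohen--Macaulay, so an equidimensional morphism from
$E$ to a nonsingular variety is flat. The converse is Theorem~\ref{flat}.

Since $-E-K_X$ is $f$-ample, $R^1f_*\sO_X(-E)=0$ by relative Kodaira
vanishing. Hence $\sO_Y\to f_*\sO_E$ is surjective, and
$\sO_Z=f_*\sO_E$. This gives the last assertion.
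\end{proof}

Thus in Theorem~\ref{main} the divisor $E$ is necessarily nonnormal and
not flat over $Z$. In the construction it has two branches over each node,
and their special fibres have just one component in common.

\begin{exa}
It is much easier to obtain a singular centre if fibres may jump. Take an
irreducible surface in $\pP^4$ whose singularities are points where two
nonsingular branches meet transversally. Near such a point its blowup is
the product of two blowups of a point in a plane, and so is nonsingular.
However, the fibre over that point is $\pP^1\times\pP^1$, while the general
fibre is $\pP^1$.
\end{exa}

We turn to the construction. For a square matrix $A$, let $A^\sharp$ be
its adjugate. On $2\times 2$ matrices, $\sharp$ is a linear involution.

\begin{df}\label{cone}
Let $C$ be the reduced affine variety of quadruples $(x,A,B,y)$, where
$x,y\in\C$ and $A,B$ are symmetric $3\times3$ matrices, such that
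\begin{equation}\label{eqC}
A^\sharp=xB,\qquad B^\sharp=yA,\qquad AB=xy\cdot1 .
\end{equation}
Let $C^\circ\subset C$ be the open subset where $(A,B)\ne(0,0)$.
\end{df}

These are the classical equations of the cone over the Lagrangian
Grassmannian $LG(3,6)$ \cite{IR}. The description of complete quadrics by
means of a torus action on a Lagrangian Grassmannian is also known
\cite{Th}. Our local model comes from adding two coordinates of suitable
weights to this cone. All that we need about $C$ is proved in the next
lemma.

The group $\SL_3$ acts on $C$ by $A\mapsto gAg^t$ and
$B\mapsto(g^t)^{-1}Bg^{-1}$, fixing $x$ and $y$. The involution
$(x,A,B,y)\mapsto(y,B,A,x)$ also preserves $C$, as one sees by transposing
the last equation of (\ref{eqC}). For $\xi\in\C^2$ put
$g_\xi=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)\in\SL_3$,
with blocks of sizes $1$ and $2$.

\begin{lemma}[Chart]\label{chart}
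The open subset of $C$ where $a=A_{11}\ne0$ has free coordinates
$\xi\in\C^2$, $a\in\C^*$, $x\in\C$ and a symmetric $2\times2$ matrix $N$.
The point with these coordinates is the $g_\xi$-translate of
\begin{equation}\label{eqchart}
A=\diag\Bigl(a,\frac{xN^\sharp}{a}\Bigr),\qquad
B=\diag\Bigl(\frac{x\det N}{a^2},N\Bigr),\qquad
y=\frac{\det N}{a}.
\end{equation}
The variety $C^\circ$ is nonsingular and irreducible, of dimension $7$.
\end{lemma}

\begin{proof}
A symmetric matrix with $a\ne0$ is uniquely of the form
$g_\xi\diag(a,M)g_\xi^t$, and $\xi,M$ are regular functions of it. So we
can assume that $A=\diag(a,M)$. The first row of $AB=xy\cdot 1$ shows that
$B=\diag(xy/a,N)$ for some $N$. The lower block of $A^\sharp=xB$ reads
$aM^\sharp=xN$, and the upper entry of $B^\sharp=yA$ reads $\det N=ya$.
This is (\ref{eqchart}). Conversely, for the point (\ref{eqchart}) we have
\[
A^\sharp=\diag\Bigl(\frac{x^2\det N}{a^2},xN\Bigr),\qquad
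B^\sharp=\diag\Bigl(\det N,\frac{x\det N}{a^2}N^\sharp\Bigr),
\]
and $AB=(x\det N/a)\cdot1$. So it satisfies (\ref{eqC}).

The $\SL_3$-translates of this chart cover the locus $A\ne0$, and their
images under the involution cover the locus $B\ne0$. Any two of all these
charts contain the point $(1,A,A^\sharp,\det A)$ for a general $A$.
This proves the last assertion.
\end{proof}

\begin{prop}[Local model]\label{model}
There exist a projective birational morphism $f_0\colon X_0\to Y_0$ from a
nonsingular $7$-fold onto a normal affine variety, regular functions $z,w$
on $Y_0$, and nonsingular prime divisors $E_1,E_2\subset X_0$ meeting
transversally, with the following properties. Put $E_0=E_1+E_2$ and
$Z_0=f_0(E_0)$.
\begin{description}
\item{\rm(1)} The divisor $-E_0$ is ample, and $f_0$ maps
$X_0\setminus E_0$ isomorphically onto $Y_0\setminus Z_0$.
\item{\rm(2)} The pair $(z,w)$ maps $Z_0$ isomorphically onto the curve
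$\{zw=0\}\subset\A^2$, and $w=0$ on $E_1$.
\item{\rm(3)} The morphism $z\colon E_1\to\A^1$ identifies with the blowup
of $\pP^5\times\A^1$ along $W\times\{0\}$. The intersection
$F_0=E_1\cap E_2$ is the birational transform of $\pP^5\times\{0\}$. If
$F_1$ is the exceptional divisor of this blowup and $H$ is the hyperplane
class, then $-E_0|_{E_1}\sim3H-F_1$.
\item{\rm(4)} The torus $\T=\G_m^2$ acts on $f_0$, preserves $E_1$ and
$E_2$, and scales $z,w$ by its two coordinate characters. An involution
$\tau$ of $f_0$ interchanges $E_1$ with $E_2$, $z$ with $w$, and the two
factors of $\T$.
\item{\rm(5)} Put $F_2=\tau(F_1)\subset E_2$. Then the divisors
$D_1=F_1|_{F_0}$ and $D_2=F_2|_{F_0}$ are numerically independent on $F_0$.
\end{description}
\end{prop}

\begin{proof}[Proof-Construction]
\

\step1 {\em The quotient.\/}
Let $u,v$ be coordinates on $\A^2$. A torus $G=\G_m^2$ acts on
$C\times\A^2$ with the weights
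\[
\begin{array}{c|c|c|c|c|c}
v&x&A&B&y&u\\ \hline
(1,-2)&(2,-1)&(1,0)&(0,1)&(-1,2)&(-2,1)
\end{array}
\]
for which the equations (\ref{eqC}) are homogeneous. Take the character
$\chi=(1,1)$. A point is $\chi$-semistable exactly when $\chi$ lies in the
cone spanned by the weights of its nonzero coordinates. By
Carath\'eodory's theorem two weights suffice, and the pairs whose cones
contain $\chi$ are
\[
(A,B),\quad(A,u),\quad(v,B),\quad(A,y),\quad(x,B),\quad(x,y).
\]
By (\ref{eqC}), if both members of one of the last three pairs are
nonzero, then $A\ne0$ and $B\ne0$. So the semistable locus is
\[
\Omega=\{A\ne0,\ B\ne0\}\cup\{A\ne0,\ u\ne0\}\cup\{v\ne0,\ B\ne0\},
\]
an open subset of $C^\circ\times\A^2$.

In each of the first three pairs the two weights form a basis of $\Z^2$.
Hence $G$ acts freely on $\Omega$, with local slices obtained by setting
two coordinates equal to $1$. By Lemma~\ref{chart}, the quotient
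$X_0=\Omega/G$ is a nonsingular irreducible $7$-fold. As a geometric
invariant theory quotient of an affine variety, it is projective over an
affine variety. Every character $\lambda$ of $G$ gives a line bundle
$\sO(\lambda)$ on $X_0$, whose sections are the functions of weight
$\lambda$ on $\Omega$, and $\sO(\chi)$ is ample.

\step2 {\em The contraction.\/}
Set $Y_0=\Spec\Gamma(X_0,\sO)$. By Stein factorization $Y_0$ is a normal
affine variety, and $f_0\colon X_0\to Y_0$ is projective with connected
fibres. Put
\[
E_1=\{v=0\},\qquad E_2=\{u=0\},\qquad z=xu,\qquad w=yv .
\]
The functions $z,w$ are $G$-invariant. The divisors $E_1,E_2$ are
nonsingular, irreducible and transversal, since $\Omega$ is open in
$C^\circ\times\A^2$.

The function $uv$ has weight $-\chi$, so $\sO(-E_0)=\sO(\chi)$ is ample.
Every curve contracted by $f_0$ is therefore negative on $E_0$ and lies in
$E_0$. Thus every point outside $E_0$ is a whole fibre of $f_0$, and
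Zariski's main theorem gives (1).

Let $\T$ scale $u$ and $v$, and let $\tau$ interchange $(x,A,u)$ with
$(y,B,v)$. The first action commutes with $G$. The involution normalizes
$G$ by interchanging its factors, and it fixes $\chi$. So both descend to
$X_0$ and $Y_0$, and (4) holds.

\step3 {\em The divisor $E_1$.\/}
The locus $\Omega\cap\{v=0\}$ is given by $A\ne0$ and $(B,u)\ne(0,0)$.
Hence there is an $\SL_3$-equivariant morphism
\[
([A],z)\colon E_1\to\pP^5\times\A^1 .
\]
Consider it over the chart $a\ne0$, and use the first factor of $G$ to set
$a=1$. By (\ref{eqchart}), $B\ne0$ if and only if $N\ne0$. So this part of
$E_1$ is the quotient of
\[
\{(\xi,x,N,u)\mid(N,u)\ne(0,0)\}
\]
by $\G_m$, acting with weights $0,-1,1,1$. On the chart of $\pP^5$ we use
the coordinates $(\xi,M)$ from the proof of Lemma~\ref{chart}, in which
$W=\{M=0\}$. Our morphism becomes
\[
(\xi,x,N,u)\mapsto(\xi,M,z)=(\xi,xN^\sharp,xu).
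\]
This is the standard presentation of the blowup of the locus
$\{M=0,\ z=0\}$. Its exceptional divisor is $\{x=0\}$, and the birational
transform of $\{z=0\}$ is $\{u=0\}$. By equivariance the same holds over
all of $\pP^5\times\A^1$.

On $E_1$ we have $H=\sO(1,0)$ and $\sO(F_1)=\sO(2,-1)$. Therefore
$\sO(\chi)$ restricts to $3H-F_1$, which completes (3).

By symmetry $F_2=\{y=0\}\subset E_2$. So $D_2$ has class
$\sO(-1,2)=3H-2D_1$ on $F_0$. As $F_0$ is the blowup of $\pP^5$ along $W$,
with exceptional divisor $D_1$, the classes $H$ and $D_1$ are numerically
independent. This proves (5).

\step4 {\em The centre.\/}
By Step~3 and symmetry, $\Gamma(E_1,\sO)=\C[z]$ and
$\Gamma(E_2,\sO)=\C[w]$. Also $w=0$ on $E_1$ and $z=0$ on $E_2$, and the
two divisors meet over $z=w=0$. So a regular function on $Y_0$ restricts on
$E_0$ to a pair $(p(z),q(w))$ with $p(0)=q(0)$. These pairs form the ring
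$\C[z,w]/(zw)$, and all of them occur because $z$ and $w$ are defined on
$Y_0$. The kernel of the restriction is the ideal of $Z_0$. This is (2).
\end{proof}

\begin{cau}
The local model is not yet an example. Its exceptional locus is reducible,
and its relative Picard number is not $1$. To obtain an extremal
contraction we will join the two branches of $Z_0$ into one irreducible
curve, using $\tau$ as the monodromy.
\end{cau}

\begin{lemma}[Separation of branches]\label{surface}
For any irreducible nodal curve $Z$ there exist a nonsingular
quasi-projective surface $T$, an involution $\sigma$ of $T$ without fixed
points, and a nonsingular irreducible projective curve $\Gamma\subset T$
such that $\Gamma$ and $\Gamma'=\sigma(\Gamma)$ meet transversally in a
nonempty set, and $(\Gamma\cup\Gamma')/\sigma\cong Z$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be two copies of the normalization of $Z$. For
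each node, with preimages $p,q\in\Gamma$ and corresponding points
$p',q'\in\Gamma'$, glue $p$ to $q'$ and $q$ to $p'$. The resulting nodal
curve $\wZ$ is an \'etale double cover of $Z$. Its covering involution
$\sigma$ interchanges the two components.

Embed $\wZ$ in $\pP^N$ by the pullback of a sufficiently ample line bundle
on $Z$. Then $\sigma$ extends to a linear involution, whose fixed locus
$\Phi$ is disjoint from $\wZ$. The quotient
$(\pP^N\setminus\Phi)/\sigma$ is a nonsingular quasi-projective variety
containing $Z$.

We use the following case of the Bertini theorem of Kleiman and Altman
\cite{KA}: if a nodal curve lies on a nonsingular quasi-projective variety
of dimension $\ge3$, then it lies on a nonsingular hypersurface section.
Applying it repeatedly, we find a nonsingular surface which contains $Z$.
Let $T$ be its preimage in $\pP^N\setminus\Phi$.
\end{proof}

The last lemma is a special case of the known behaviour of minimal
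relations under flat local homomorphisms (cf.\ \cite{Av77}). We give a
direct proof by the method of matrix factorizations \cite{Ei}.

\begin{lemma}\label{unit}
Let $(P,\fm)$ be a regular local ring, $0\ne s\in\fm$, and $S=P/(s)$.
Let $\delta$ be an $r\times r$ matrix, $r\ge1$, with entries in $\fm$, such
that $\delta^2=hs\cdot1$ for some $h\in P$. Suppose that its reduction
$\bar\delta\colon S^r\to S^r$ satisfies $\ker\bar\delta=\im\bar\delta$.
Then $h$ is a unit.
\end{lemma}

\begin{proof}
The module $M=\coker\bar\delta\cong\im\bar\delta$ is minimally generated
by $r$ elements. It is isomorphic to its own first syzygy, so it is a
maximal Cohen--Macaulay $S$-module. By the Auslander--Buchsbaum formula
$M$ has projective dimension $1$ over $P$. Hence
\[
L=\ker(P^r\to M)=\delta P^r+sP^r
\]
is free of rank $r$. The surjection $L\to\im\bar\delta$ induces a
surjection of $r$-dimensional vector spaces modulo $\fm$, and so an
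isomorphism. By Nakayama's lemma the columns of $\delta$ generate $L$.
Thus $\delta$ is injective, and $s\cdot1=\delta\beta$ for some matrix
$\beta$. From $\delta^2=h\delta\beta$ we get $\delta=h\beta$.

Reducing modulo $s$, we find
\[
\im\bar\beta\subseteq\ker\bar\delta=\im\bar\delta=h\,\im\bar\beta .
\]
If $h\in\fm$, then $\bar\beta=0$ by Nakayama's lemma, and so
$\bar\delta=0$. This contradicts $\ker\bar\delta=\im\bar\delta$.
\end{proof}

\begin{proof}[Proof-Construction of Theorem~\ref{main} and
Addendum~\ref{fibres}]
Take $T,\sigma,\Gamma,\Gamma'$ from Lemma~\ref{surface}.

\step1 {\em Spreading the local model over $T$.\/}
The divisor $\Gamma$ defines a $\G_m$-torsor $\pi\colon P_1\to T$ and a
function $\gamma$ of weight $1$ on $P_1$ with divisor $\pi^*\Gamma$. Put
\[
P=\{(p,p')\in P_1\times P_1\mid\pi(p')=\sigma\pi(p)\}.
\]
The map $(p,p')\mapsto\pi(p)$ makes $P$ a $\T$-torsor over $T$, and
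$(p,p')\mapsto(\gamma(p),\gamma(p'))$ is a $\T$-equivariant morphism
$P\to\A^2$. Over a trivializing open subset $U\subset T$ this morphism has
the form
\[
U\times\T\to\A^2,\qquad
(t,\lambda,\mu)\mapsto(\lambda z_U(t),\mu w_U(t)),
\]
where $z_U,w_U$ are local equations of $\Gamma,\Gamma'$. It is smooth,
because $\Gamma$ and $\Gamma'$ are nonsingular and transversal.

Using $(z,w)\colon Y_0\to\A^2$, define
\[
\wX=(P\times_{\A^2}X_0)/\T,\qquad\wY=(P\times_{\A^2}Y_0)/\T .
\]
Over $U$ these quotients are simply $U\times_{\A^2}X_0$ and
$U\times_{\A^2}Y_0$, formed with the map $(z_U,w_U)$. After multiplication
by $\T$ they become smooth base changes of $X_0$ and $Y_0$. Hence $\wX$ is
nonsingular of dimension $7$, and $\wY$ is normal. Moreover, $\wY$ is
affine over $T$, and so is quasi-projective.

The divisors $E_1,E_2$ give transversal divisors $\wE_1,\wE_2$ on $\wX$;
put $\wE=\wE_1+\wE_2$. By Proposition~\ref{model}, the morphism
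$\wX\to\wY$ is projective, $-\wE$ is ample over $\wY$, the image $\wZ$ of
$\wE$ maps isomorphically onto $\Gamma\cup\Gamma'$, and
$\wX\setminus\wE\cong\wY\setminus\wZ$.

The divisor $\wE_1$ lies over $\Gamma'$. It is a $\pP^5$-bundle over
$\Gamma'\setminus\Gamma$. At a point $t\in\Gamma\cap\Gamma'$ the function
$z_U$ is a local parameter on $\Gamma'$. So, over a small affine
neighbourhood $V$ of $t$ in $\Gamma'$,
\begin{equation}\label{eqblow}
\wE_1\text{ is the blowup of }\pP^5\times V\text{ along }W\times\{t\}.
\end{equation}
The same holds for $\wE_2$ over $\Gamma$. In particular, $\wE_1$ and
$\wE_2$ are irreducible, and the fibre of $\wE$ over $t$ is
$F_0\cup F_1\cup F_2$. Since $\wE$ is connected, we can discard the
connected components of $\wX$ and $\wY$, if any, which do not contain $\wE$
and $\wZ$.

\step2 {\em Joining the branches.\/}
Combine the involution $(p,p')\mapsto(p',p)$ of $P$ with $\tau$. Both
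interchange the coordinates of $\A^2$ and the factors of $\T$, so we obtain
an involution of $\wX\to\wY$. It covers $\sigma$ and therefore has no fixed
points. It interchanges $\wE_1$ and $\wE_2$.

Let $X^\circ\to Y^\circ$ be the quotient. Then $X^\circ$ is nonsingular,
and $Y^\circ$ is normal and quasi-projective. The image $E$ of $\wE$ is a
prime divisor with normal crossings, and $-E$ is ample over $Y^\circ$. The
image of $E$ in $Y^\circ$ is $\wZ/\sigma\cong Z$, and
$X^\circ\setminus E\cong Y^\circ\setminus Z$. The fibres over $Z$ are those
of $\wE\to\wZ$. As $F_1$ and $F_2$ are $\pP^3$-bundles over $W\cong\pP^2$,
all components of these fibres have dimension $5$. Together with
Proposition~\ref{model}(3), this gives (1) and (2) of the addendum.

\step3 {\em Compactification.\/}
Choose a normal projective compactification of $Y^\circ$. The curve $Z$ is
complete, so it is closed there and disjoint from the boundary. All
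singularities outside $Z$ lie in the boundary. Resolving them by blowups
with centres over the boundary, we obtain a projective variety
$Y\supset Y^\circ$ which is nonsingular outside $Z$.

Glue $X^\circ$ and $Y\setminus Z$ along $Y^\circ\setminus Z$. This gives a
nonsingular variety $X$ and a proper birational morphism
$f\colon X\to Y$ with exceptional locus $E$. Since $-E$ is $f$-ample, $X$
is projective.

\step4 {\em The relative Picard number is $1$.\/}
Let $m$ be a line in a fibre $\pP^5$ over a nonsingular point of $Z$. Its
numerical class does not depend on the choices, because $Z$ is
irreducible. We claim that a divisor $D$ on $X$ with $D\cdot m=0$ is
numerically trivial over $Y$.

Let $\widetilde D$ be its pullback to $\wX$. It is numerically trivial on
the nonsingular fibres of both $\wE_1$ and $\wE_2$. Fix
$t\in\Gamma\cap\Gamma'$. By (\ref{eqblow}), the restriction of
$\widetilde D$ to $\wE_1$ is numerically equivalent over $V$ to
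$\alpha H+\beta_1F_1$. Here $\alpha=0$, since $D\cdot m=0$. In the same way
its restriction to $\wE_2$ is numerically equivalent to $\beta_2F_2$ over a
neighbourhood of $t$. Restricting both to the common component $F_0$ gives
\[
\beta_1D_1\equiv\beta_2D_2 .
\]
By Proposition~\ref{model}(5), $\beta_1=\beta_2=0$. So $\widetilde D$ is
numerically trivial on $F_0\cup F_1\cup F_2$, which proves the claim.

Since $E\cdot m=-3$, the claim applies to $3D+(D\cdot m)E$ for an arbitrary
$D$. Thus the curves contracted by $f$ span a single ray $R$. This ray is
extremal because $Y$ is projective.

\step5 {\em The canonical class.\/}
A general fibre $\pP^5$ has trivial normal bundle in $E$. Adjunction gives
\[
K_X\cdot m=K_E\cdot m-E\cdot m=-6+3=-3=E\cdot m .
\]
Hence $R$ is $K_X$-negative, and $f$ is its contraction. This proves the
theorem.

By the contraction theorem \cite[Theorem~3.7]{KM}, a line bundle on $X$ of
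degree $0$ on $R$ is the pullback of a line bundle on $Y$. Applied to
$K_X-E$, this gives $K_X=f^*K_Y+E$, so $Y$ is terminal. Finally, let $\ell$
be a line in a fibre $\pP^3$ of $F_1\to W$. Then
$-E\cdot\ell=(3H-F_1)\cdot\ell=1$. For any divisor $D$ on $X$, the divisor
$D+(D\cdot\ell)E$ has degree $0$ on $R$. Therefore $f_*D$ is Cartier, and
$Y$ is locally factorial. This is (3) of the addendum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Write the completed local ring of $Z$ at $o$ as $R=Q/I$, where
$Q=\C[[T_1,\dots,T_e]]$ and $I\subseteq\fm_Q^2$. We have to show that
$I=0$. Let $F$ be the fibre of $E\to Z$ over $o$. It is projective of
positive dimension. For a closed point $x\in F$, let $P$ be the completed
local ring of $X$ at $x$, let $s\in P$ be an equation of $E$, and put
$S=P/(s)$. By assumption $R\to S$ is flat.

\step1 {\em The ideal $I$ is principal.\/}
Tensoring the minimal free resolution of $\C$ over $R$ with $S$ gives the
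minimal free resolution of $S/\fm_RS$ over $S$. Over a quotient of a
regular local ring by one equation, every finitely generated module has
bounded Betti numbers \cite[Theorem~6.1]{Ei}. So the Betti numbers of $\C$
over $R$ are bounded. On the other hand, if $I$ is minimally generated by
$c$ elements, these Betti numbers are at least the coefficients of the
series $(1+t)^e/(1-t^2)^c$ \cite[Section~7.1]{Av98}. Hence $c\le1$. Suppose
that $I=(g)$ with $g\ne0$.

\step2 {\em Choice of $x$.\/}
Lift the classes of $T_1,\dots,T_e$ from $R$ to the completed local ring of
$Y$ at $o$. Evaluating $g$ at these lifts gives a function which vanishes
on $Z$. Its pullback to $X\times_Y\Spec\widehat{\sO}_{Y,o}$ is a section of
$\sO(-E)$. This line bundle is ample on $F$, and $\dim F>0$, so the section
vanishes at some closed point of $F$. Take $x$ to be such a point. The
lifts define a local homomorphism $\varphi\colon Q\to P$ which induces
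$R\to S$, and
\[
\varphi(g)=hs\qquad\text{with }h\in\fm_P .
\]

\step3 {\em Contradiction.\/}
Write $g=\sum T_ig_i$ with $g_i\in\fm_Q$. On the exterior algebra of $Q^e$,
let $\delta$ be the sum of contraction with $(T_1,\dots,T_e)$ and exterior
multiplication by $(g_1,\dots,g_e)$. Its matrix has entries in $\fm_Q$, and
$\delta^2=g\cdot1$. If $\delta\omega=g\omega'$, then applying $\delta$ and
cancelling $g$ gives $\omega=\delta\omega'$. Thus the kernel and the image
of $\delta$ coincide over $R$. By flatness they also coincide over $S$.

Lemma~\ref{unit}, applied to $\varphi(\delta)$, now shows that $h$ is a
unit. This contradicts Step~2. Therefore $I=0$, and $Z$ is nonsingular at
$o$.
\end{proof}

\end{document}
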